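# STABLE LAWS FOR BRANCHING PROCESSES WITH IMMIGRATION IN A RANDOM ENVIRONMENT AND INFINITELY MANY TYPES

Claude

*Autonomous unpublished manuscript*

We study a subcritical multitype branching process with immigration whose particles live on $\mathbb Z^k$, in an environment that is i.i.d. in space and time. The case $k=0$ is the model of Key and Roitershtein. We find the exact tail of the stationary law, and the limit law of the partial sums, for every value of the Kesten exponent $\kappa$. The total population has a tail of order $t^{-\kappa}$, while the population of a single site has a tail of order $t^{-\kappa}(\log t)^{-k/2}$. For $\kappa<2$ the occupation numbers of the sites, centered and divided by $(n/(\log n)^{k/2})^{1/\kappa}$, converge to a translation invariant stable field. For the usual branching random walk no nonlattice condition is needed. The main step is a spectral theory for products of infinite random matrices.

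**1. Introduction and statement of results.** This paper concerns the *multitype branching process with immigration in a random environment* (MBPIRE) of Key [12], with the finite set of types replaced by
$$\mathbb X=\mathbb Z^k\times\{1,\dots,d\},\qquad k\ge0,\ d\ge1 .$$
A particle of type $\alpha=(z,i)$ is of *kind* $i$ and occupies the *site* $z$. Distances between sites are taken in the maximum norm, and $T_z$ denotes translation by $z$. Vectors indexed by $\mathbb X$ are rows, $\delta_\alpha$ is a unit vector, $|x|$ is the $\ell^1$ norm, and $\|x\|_\infty$ is the maximum norm.

The *environment* $\omega=(\omega_{n,z})_{n\in\mathbb Z,z\in\mathbb Z^k}$ is an i.i.d. array. Fix a range $r\in\mathbb N$. A particle of type $\alpha=(z,i)$ in generation $n$ is replaced by a random vector of children $L_n^{(\alpha)}\in\mathbb Z_+^{\mathbb X}$, supported within distance $r$ of $z$. Seen from $z$, the law of this vector is a measurable function of $i$ and $\omega_{n,z}$. The *immigration* $X_n\in\mathbb Z_+^{\mathbb X}$ is supported within distance $r$ of the origin, is not a.s. zero, and has a law that is a measurable function of $\omega_{n,0}$. Given $\omega$, all these vectors are independent. The process is defined by $Z_0=\mathbf 0$ and
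$$Z_{n+1}=X_n+\sum_{\alpha}\sum_{j=1}^{Z_n(\alpha)}L^{(\alpha)}_{n,j},\tag{1.1}$$
where the $L^{(\alpha)}_{n,j}$ are copies of $L^{(\alpha)}_n$. For $k=0$ this is the process of [12, 15] with the current immigrants counted in the population. We write $E_\omega$ for the quenched expectation, and $\mathbb P$, $\mathbb E$ for the annealed law and expectation.

Let $M_n$ be the matrix whose row $\alpha$ is $E_\omega L_n^{(\alpha)}$, let $\Pi_n=M_0\cdots M_{n-1}$, and set
$$\lambda(\sigma)=\lim_{n\to\infty}\frac1n\log\max_\alpha\mathbb E|\delta_\alpha\Pi_n|^\sigma .$$

The $d$ rows of $M_0$ at a site, seen from that site, form a random point of a Euclidean space. Call a deterministic matrix with bounded entries *realizable* if at every site its rows belong to the support of the law of this point. A finite product $A$ of realizable matrices is *proximal* if there are $\theta_A>0$, nonzero vectors $u,v\ge0$ and constants $C,c>0$ such that
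$$\sup_{\alpha,\alpha'}\big|\theta_A^{-N}A^N(\alpha,\alpha')-u(\alpha)v(\alpha')\big|\le Ce^{-cN},\qquad N\ge1.\tag{1.2}$$
When $k\ge1$ we also require $\theta_A\ge1$.

ASSUMPTION 1.1.

(A1) *For some $p>1$ and $\beta\in(0,p]$, we have $\mathbb E|X_0|^\beta<\infty$ and $\mathbb E\big[(E_\omega|L_0^{(\alpha)}|^p)^{\beta/p}\big]<\infty$ for all $\alpha$.*

(A2) *There is $\kappa\in(0,\beta)$ such that $\lambda(\kappa)=0$ and $\lambda(\sigma)<0$ for some $\sigma\in(0,\kappa)$.*

(A3) *The matrix $\mathbb EM_0$ is irreducible, and the law of $M_0$ is invariant under the reflection $(z,i)\mapsto(-z,i)$.*

(A4) *The numbers $\log\theta_A$, with $A$ proximal, generate a dense subgroup of $\mathbb R$.*

For $k=0$ every strictly positive product is proximal, so (A4) follows from the nonarithmeticity condition of Kesten [10]. Proposition 1.4 shows that (A4) is automatic in the standard spatial model.

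For finitely many types, Key [12] constructed the stationary law. Roitershtein [15] proved a law of large numbers for the partial sums, and a central limit theorem under a moment condition of order greater than two. He allowed dependent environments, which we do not.

The model behind both papers is the single-type process of Kesten, Kozlov and Spitzer [11], whose partial sums have stable limits when $\kappa<2$. Basrak and Kevei [1] treated general single-type processes. For finitely many types, power tails for the population accumulated between regenerations were obtained by Hong and Wang [7], Vatutin [16] and Wang [17]. All these results rest on the tail theorem of Kesten [10] and Goldie [4] for random difference equations.

For $k\ge1$, (1.1) is a branching random walk in a space-time random environment [2, 18] with a source of immigrants, and $\Pi_n(\alpha,\alpha')$ is a directed polymer partition function. Kesten's theorem does not apply, since the matrices are infinite and the population can spread out. The closest work we know is that of Junk and Lacoin [8], who obtain two-sided power bounds for the tail of the partition function in weak disorder. We borrow from them the principle that a large total mass forces a large mass at one site. We know of no earlier exact tail or stable limit theorem for (1.1) with $k\ge1$.

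The proofs follow this picture. The population reaches a high level $t$ by following a narrow corridor of favorable sites for a time of order $\log t$. Two distant corridors cost much more than one, so on this event $\Pi_n$ is close to a matrix of rank one. The corridor moves diffusively, so it ends near a prescribed site with probability of order $(\log t)^{-k/2}$. This is the factor found by Ney and Spitzer [14] for the Green function of a random walk with drift.

To make this rigorous we adapt the transfer operator method for finite matrices (see [3, 5, 6]). The new points are the exponential decay of the second exterior power of $\Pi_n$ (Proposition 2.3) and a reduction of the resolvent to a finite matrix that is analytic in the spatial frequency (Proposition 3.4).

We now state the results. Fix $m\in\{0,\dots,k\}$, and identify $\mathbb Z^m$ with $\mathbb Z^m\times\{0\}\subset\mathbb Z^k$. Let $\bar x$ be the vector on $\mathbb Z^m\times\{1,\dots,d\}$ obtained by summing $x$ over the last $k-m$ spatial coordinates. Thus $m=k$ records every site, and $m=0$ records only the total number of particles of each kind. A *gauge* is a function $\Phi(x)\ge0$ that depends on finitely many coordinates of $\bar x$, is Lipschitz in them, and is positively homogeneous of degree one.

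We show in Section 4 that the Markov chain (1.1) has a unique stationary version $(\widetilde Z_n)$. Fix a state $x_*$ with $\mathbb P(\widetilde Z_0=x_*)>0$. For the chain started at $x_*$, let
$$\nu=\inf\{n\ge1:Z_n=x_*\},\qquad Y=\sum_{n=0}^{\nu-1}Z_n .$$
If $x_*=\mathbf 0$ is possible, then $\nu$ is the regeneration time studied in [12, 15].

THEOREM 1.2. *Let Assumption 1.1 hold. There is a positive definite $m\times m$ matrix $\Sigma$ such that the following holds for $V=\widetilde Z_0$ and for $V=Y$. For every gauge $\Phi$ there is $C_\Phi\in[0,\infty)$ such that, as $t\to\infty$, uniformly in $y\in\mathbb Z^m$,*
$$t^\kappa(\log t)^{m/2}\,\mathbb P\big(\Phi(T_{-y}V)>t\big)=C_\Phi\exp\Big(-\frac{y\cdot\Sigma^{-1}y}{2\log t}\Big)+o(1).$$
*If $\Phi(x)$ is a coordinate of $\bar x$, then $C_\Phi>0$.*

Let $S_n=\sum_{j=0}^{n-1}\bar Z_j$, and let $\rho$ be the mean of $\bar x$ under the stationary law. Convergence of random fields on $\mathbb Z^m\times\{1,\dots,d\}$ means convergence of their finite-dimensional distributions.

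THEOREM 1.3. *Let Assumption 1.1 hold.*

(a) *Suppose $\kappa<2$, and let $a_n=\big(n/(\log n)^{m/2}\big)^{1/\kappa}$. Put $b_n=0$ if $\kappa<1$ and $b_n=n\rho$ if $\kappa>1$. If $\kappa=1$, put $b_n=n\,\mathbb E\min(\bar Y,a_n)/\mathbb E\nu$, with the minimum taken in each coordinate. Then $(S_n-b_n)/a_n$ converges to a translation invariant $\kappa$-stable field whose Lévy measure is carried by nonnegative vectors.*

(b) *Suppose $\kappa=2$ and $m\le2$. Let $a_n^2$ be $n\log n$, $n\sqrt{\log n}$ or $n\log\log n$ for $m=0$, $1$ or $2$, respectively. Then $(S_n-n\rho)/a_n$ converges to a translation invariant centered Gaussian field.*

(c) *If $\kappa>2$, or if $\kappa=2$ and $m\ge3$, then $(S_n-n\rho)/\sqrt n$ converges to a centered Gaussian field.*

*In each case every coordinate of the limit is nondegenerate.*

In the *standard model*, $k\ge1$ and $d=1$. A particle at $(n,z)$ has a random number of children with quenched mean $\zeta_{n,z}$. Each child makes an independent step according to a fixed symmetric law whose support is finite and generates $\mathbb Z^k$.

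PROPOSITION 1.4. *In the standard model, suppose that the numbers of children and of immigrants have finite annealed moments of all orders. If $\mathbb P(\zeta_{0,0}>1)>0$ and $\lambda(\sigma)<0$ for some $\sigma>0$, then Assumption 1.1 holds.*

REMARK 1.5. (i) In the standard model $\lambda(1)=\log\mathbb E\zeta_{0,0}$. So the last condition holds, with $\kappa>1$, whenever $\mathbb E\zeta_{0,0}<1$. Environments taking only two values are allowed.

(ii) For $\kappa=1$, Theorem 1.2 shows that $\rho$ is finite exactly when $m\ge3$. This agrees with a direct computation in the standard model, where $\rho$ is then given by the Green function of a symmetric random walk on $\mathbb Z^m$.

(iii) For $k=0$, Theorem 1.3 supplies the limit laws below the moment threshold of [15] in an i.i.d. environment. In that case the tail of $|Y|$ was already known under conditions of Kesten's type [7, 16, 17]. The main novelty is the case $k\ge1$.

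Section 2 deals with the products $\Pi_n$, Section 3 with their transfer operators, and Section 4 with regeneration. Theorems 1.2 and 1.3 are proved in Sections 5 and 6, and Proposition 1.4 in Section 7. Assumption 1.1 is in force in Sections 2–6. The letters $C,c$ denote positive constants that may change from line to line.

**2. Products of the mean matrices.** Fix $q=\min\{1/2,\kappa/4\}$ and put $\|x\|=(\sum_\alpha|x(\alpha)|^q)^{1/q}$. Then $\|x-y\|^q$ is a metric and $|x|\le\|x\|$. Let $\mathcal C=\{x\ge0:\|x\|<\infty\}$ and
$$\mu_n(\sigma)=\max_\alpha\mathbb E\|\delta_\alpha\Pi_n\|^\sigma .$$
Since $\|x\Pi_n\|^q\le\sum_\alpha|x(\alpha)|^q\|\delta_\alpha\Pi_n\|^q$, Minkowski's inequality in $L^{\sigma/q}$ gives
$$\mathbb E\|x\Pi_n\|^\sigma\le\mu_n(\sigma)\|x\|^\sigma,\qquad q\le\sigma\le\beta.\tag{2.1}$$

Hence $\mu_n(\sigma)$ is submultiplicative in $n$. The vector $\delta_\alpha\Pi_n$ has $O(n^k)$ nonzero entries, so $n^{-1}\log\mu_n(\sigma)\to\lambda(\sigma)$ and $\mu_n(\sigma)\ge e^{n\lambda(\sigma)}$. With a smaller $q$, the same argument shows that $\lambda$ is well defined on $(0,\beta]$. The function $\lambda$ is convex and $\lambda(\sigma)/\sigma$ is nondecreasing. By (A2), $\lambda<0$ on $(0,\kappa)$ and $\lambda>0$ on $(\kappa,\beta]$.

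Let $\mu_n^{ij}(\sigma)=\mathbb E\max_z\Pi_n((0,i),(z,j))^\sigma$. Restarting from a site where the maximum is attained, we get
$$\mu^{ij}_n(\sigma)\,\mu^{jl}_{n'}(\sigma)\le\mu^{il}_{n+n'}(\sigma).\tag{2.2}$$
By (A3), for all $i,j$ there is $n$ with $\mu^{ij}_n(\sigma)>0$.

LEMMA 2.1. *We have $\sup_n\mu_n(\kappa)<\infty$. The function $F(x)=\liminf_n\mathbb E\|x\Pi_n\|^\kappa$ is continuous on $\mathcal C$, is positive for $x\ne0$, and satisfies $\mathbb EF(xM_0)\le F(x)$. Moreover, for $x\in\mathcal C$,*
$$\limsup_n\mathbb E\|x\Pi_n\|^\kappa\le C\min\Big\{F(x),\ \limsup_n\mathbb E\|x\Pi_n\|_\infty^\kappa\Big\}.\tag{2.3}$$

PROOF. The sequence $\mu_n^{ii}(\kappa)$ is supermultiplicative and $\lambda(\kappa)=0$, so $\mu_n^{ii}(\kappa)\le1$. By (2.2), all the sequences $\mu^{ij}_n(\kappa)$ are bounded. Thus $\mathbb E\|\delta_\alpha\Pi_n\|_\infty^\kappa\le C$.

Choose $l$ with $\mu_l(q)\le1/4$. Split $\mathbb X$ into finitely many classes, within each of which the variables $\|\delta_\alpha\Pi_l\|^q$ are independent. The Marcinkiewicz–Zygmund inequality in $L^{\kappa/q}$, applied in each class, yields
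$$\big(\mathbb E\|x\Pi_l\|^\kappa\big)^{q/\kappa}\le\tfrac14\|x\|^q+C\Big(\sum_\alpha x(\alpha)^{2q}\Big)^{1/2}\le\tfrac12\|x\|^q+C\|x\|_\infty^q .$$
By conditioning and Minkowski's inequality,
$$\big(\mathbb E\|x\Pi_{n+l}\|^\kappa\big)^{q/\kappa}\le\tfrac12\big(\mathbb E\|x\Pi_n\|^\kappa\big)^{q/\kappa}+C\big(\mathbb E\|x\Pi_n\|_\infty^\kappa\big)^{q/\kappa}.$$
Taking $x=\delta_\alpha$ shows that $\mu_n(\kappa)$ is bounded, and the second bound in (2.3) follows. The first follows from $\mathbb E\|x\Pi_{n+n'}\|^\kappa\le C\,\mathbb E\|x\Pi_n\|^\kappa$.

By (2.1), $|F(x)^{q/\kappa}-F(y)^{q/\kappa}|\le C\|x-y\|^q$. Fatou's lemma gives $\mathbb EF(xM_0)\le F(x)$. Since $\mu_n(\kappa)\ge1$, (2.3) shows that $F(\delta_\alpha)>0$ for some $\alpha$. For any $x\ne0$ and a suitable $n$, irreducibility then gives $F(x)\ge\mathbb E[(x\Pi_n)(\alpha)^\kappa]F(\delta_\alpha)>0$. $\square$

We next record how a prescribed environment is approximated. Let $A$ be a product of $j$ realizable matrices. For $K\ge0$ and $\varepsilon\in(0,1]$, let $\mathcal W$ be the event that, for $0\le n<j$ and $|z|\le K+rj$, the rows of $M_n$ at $z$ are within $\varepsilon$ of those of the corresponding factor of $A$. This event has positive probability, and conditioning on it preserves the independence of the $\omega_{n,z}$. Hence, with $C_A$ independent of $K$ and $\varepsilon$,
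$$\begin{aligned}&\mathbb E(\|x\Pi_j\|^q\mid\mathcal W)\le C_A\|x\|^q&&\text{for all }x,\\&\|x\Pi_j-xA\|\le C_A\varepsilon\|x\|\ \text{ on }\mathcal W&&\text{if $x$ is supported in }|z|\le K.\end{aligned}\tag{2.4}$$
In particular, if $w\in\mathcal C$ and $x$ lies in the support of the law of $w\Pi_n$, then $xA$ lies in the support of the law of $w\Pi_{n+j}$.

Now let $A$ be proximal. The entry $A^N(\alpha,\alpha')$ vanishes when the two sites are more than $rjN$ apart. So (1.2) forces $u$ and $v$ to decay exponentially. It follows that $vA=\theta_Av$ and
$$\sup_{\|x\|\le1}\big\|\theta_A^{-N}xA^N-(x\cdot u)v\big\|\to0.\tag{2.5}$$

The following inequality of Harnack type is used twice.

LEMMA 2.2. *Let $D:\mathcal C\times\mathcal C\to[0,\infty)$ be continuous, homogeneous of degree $\kappa$, and invariant under simultaneous translations. Suppose that $\mathbb ED(xM_0,yM_0)\le D(x,y)$. Suppose also that, for the vector $v$ of some proximal matrix $A$, we have $D(av,bv)>0$ whenever $a,b\ge0$ and $a+b>0$. Then there is $c>0$ such that $D(x,y)\ge cF(x+y)$ for all $x,y$.*

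PROOF. Write $w=x+y$. We first show that for every $\delta>0$ there is $c_\delta>0$ such that
$$D(x,y)\ge c_\delta\qquad\text{if }\|w\|=1\text{ and }\|w\|_\infty\ge\delta.\tag{2.6}$$

Fix $\alpha_0$ with $u(\alpha_0)>0$, and translate so that a largest entry of $w$ is at the origin. By irreducibility and (2.1), there is a bounded $n$ such that, with probability at least $c$, we have $(w\Pi_n)(\alpha_0)\ge c\delta$ and $\|w\Pi_n\|\le1/c$. So, after changing $\delta$, we may assume that $w(\alpha_0)\ge\delta$.

By continuity, $D$ is bounded away from zero on a neighborhood $\mathcal N$ of the compact set
$$\{(av,bv):a,b\ge0,\ \delta u(\alpha_0)\le a+b\le\|u\|_\infty\}.$$
Let $A$ have $j$ factors, and let $N$ and $I$ be large. Split $w=w'+w''+w'''$ into its parts on $|z|\le K$, on $K<|z|\le K+2rjN$, and beyond. Split $x$ and $y$ in the same way. By the pigeonhole principle, we can choose $K$ from a fixed set of $I$ values so that $\alpha_0$ lies in the inner region and $\|w''\|^q\le1/I$.

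Let $\mathcal W$ be the event above for the matrix $A^N$. The vector $w'''\Pi_{jN}$ is independent of $\mathcal W$, and $\mathbb E\|w'''\Pi_{jN}\|^q\le\mu_{jN}(q)$, which tends to $0$ as $N\to\infty$. The vector $w''\Pi_{jN}$ is controlled by the first line of (2.4). By the second line and (2.5), $\theta_A^{-N}(x'\Pi_{jN},y'\Pi_{jN})$ is close to $((x'\cdot u)v,(y'\cdot u)v)$ on $\mathcal W$.

Recall that $\theta_A\ge1$ if $k\ge1$, while $w=w'$ if $k=0$. Choosing first $N$, and then $I$ and $\varepsilon$, we obtain
$$\mathbb P\big(\theta_A^{-N}(x\Pi_{jN},y\Pi_{jN})\in\mathcal N\mid\mathcal W\big)\ge1/2 .$$
Only finitely many events $\mathcal W$ are involved, so (2.6) follows.

By (2.6), $D(x,y)\ge c_\delta(\|w\|_\infty^\kappa-\delta^\kappa\|w\|^\kappa)$ for all $x,y$. Hence, for every $n$,
$$D(x,y)\ge c_\delta\big(\mathbb E\|w\Pi_n\|_\infty^\kappa-\delta^\kappa\,\mathbb E\|w\Pi_n\|^\kappa\big).$$
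Fix a small $\delta$, let $n\to\infty$, and apply (2.3). $\square$

Let $(x\wedge y)(\alpha,\alpha')=x(\alpha)y(\alpha')-x(\alpha')y(\alpha)$, and use $\|\cdot\|$ also for arrays indexed by $\mathbb X^2$. Note that $\|x\wedge y\|^q\le2\|x\|^q\|y\|^q$.

PROPOSITION 2.3. *For $x,y\in\mathcal C$,*
$$\mathbb E\|x\Pi_n\wedge y\Pi_n\|^{\kappa/2}\le Ce^{-cn}\|x\wedge y\|^{\kappa/2}.$$

PROOF. Let $\mu^\wedge_n=\sup_{\alpha,\alpha'}\mathbb E\|\delta_\alpha\Pi_n\wedge\delta_{\alpha'}\Pi_n\|^{\kappa/2}$. As in (2.1), the left side is at most $\mu_n^\wedge\|x\wedge y\|^{\kappa/2}$. So $\mu^\wedge_n$ is submultiplicative, and it is bounded by Lemma 2.1. It suffices to find $n$ with $\mu^\wedge_n<1$.

Let $H(x,y)=\limsup_n\mathbb E\|x\Pi_n\wedge y\Pi_n\|^{\kappa/2}$. This function is continuous, because
$$|H(x,y)^{2q/\kappa}-H(x',y')^{2q/\kappa}|\le C\|x\wedge y-x'\wedge y'\|^q .$$
The reverse Fatou lemma gives $H(x,y)\le\mathbb EH(xM_0,yM_0)$. By (2.3), $h=\sup H(x,y)/F(x+y)$ is finite.

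The function $H$ vanishes on pairs of proportional vectors. So if $h>0$, Lemma 2.2 applies to $hF(x+y)-H(x,y)$, and its conclusion contradicts the definition of $h$. Hence $H=0$.

If the sites of $\alpha$ and $\alpha'$ are more than $2rn_0$ apart, then $\delta_\alpha\Pi_{n_0}$ and $\delta_{\alpha'}\Pi_{n_0}$ are independent. For such pairs and all $n\ge n_0$,
$$\mathbb E\|\delta_\alpha\Pi_n\wedge\delta_{\alpha'}\Pi_n\|^{\kappa/2}\le C\mu_{n_0}(\kappa/2)^2 .$$
This is less than $1/2$ for a large $n_0$. Up to translation only finitely many pairs remain, and for each of them the expectation tends to $0$ because $H=0$. $\square$

**3. Transfer operators.** Write $s=\sigma+\mathrm i\eta$, with $|\sigma-\kappa|\le q$ and $\sigma<\beta$. Regard $\xi\in\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ as a point of $\mathbb T^m\times\{0\}\subset\mathbb T^k$. Let $\mathcal B_{s,\xi}$ be the Banach space of functions $f:\mathcal C\to\mathbb C$ such that
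$$f(ax)=a^sf(x)\quad(a\ge0),\qquad f(T_zx)=e^{\mathrm i\xi\cdot z}f(x)\quad(z\in\mathbb Z^k),$$
and whose norm
$$|f|_1=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\|x-y\|^q\max(\|x\|,\|y\|)^{\sigma-q}}$$
is finite. Here $0^s=0$. Put $|f|_0=\sup|f(x)|/\|x\|^\sigma$, so that $|f|_0\le|f|_1$. The transfer operator is
$$\mathcal Pf(x)=\mathbb Ef(xM_0).$$

By (2.1) and Hölder's inequality, $|\mathcal P^nf|_1\le C\mu_n(\sigma)|f|_1$. Interpolating between the exponents $q$ and $\kappa$ gives
$$\mu_n(\sigma)\le Ce^{-c(\kappa-\sigma)n},\qquad q\le\sigma\le\kappa.\tag{3.1}$$

Fix $\eta_0>0$ and assume $|\eta|<\eta_0$. Constants may depend on $\eta_0$. We shall use the elementary inequality
$$|a^s-b^s|\le C|a-b|^\vartheta\max(a,b)^{\sigma-\vartheta},\qquad a,b\ge0,\quad\vartheta\in\{q,2q\}.\tag{3.2}$$

Let $B_n(z)$ be the set of types within distance $rn$ of $z$. Say that $x$ is *$(n,\varepsilon)$-concentrated* if $\|x\mathbf 1_{B_n(z)^c}\|^q\le\varepsilon\|x\|^q$ for some $z$.

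LEMMA 3.1. *There are $C,c>0$ with the following property. For every $n_*$ there is $\delta>0$ such that, for $n\le n_*$ and $|\sigma-\kappa|<\delta$,*
$$|\mathcal P^nf|_1\le Ce^{-cn}|f|_1+C|f|_0,\tag{3.3}$$
$$\mathbb E\big(\|x\Pi_n\|^\sigma;\ x\Pi_n\text{ is not }(n,\varepsilon)\text{-concentrated}\big)\le C\varepsilon^{-1}e^{-cn}\|x\|^\sigma.\tag{3.4}$$

PROOF. By continuity, $\mu_n(\sigma')\le C$ for all $n\le n_*$ and all $\sigma'$ close enough to $\kappa$, where $C$ does not depend on $n_*$. We use only such moments.

Let $x,y\in\mathcal C$ with $x\ne0$ and $\|y\|\le\|x\|$. We have
$$\sum_{\alpha:x(\alpha)>0}x(\alpha)^q\Big\|y-\frac{y(\alpha)}{x(\alpha)}x\Big\|^q\le\|x\wedge y\|^q .$$
So there is $a\ge0$ with $\|y-ax\|\le\|x\wedge y\|/\|x\|$. Since $x\wedge y=x\wedge(y-x)$, it follows that $|a-1|^q\|x\|^q\le3\|x-y\|^q$. In particular $a\le C$. Passing through the point $ax$ and using (3.2), we obtain
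$$|f(y)-f(x)|\le C|f|_1\|x\wedge y\|^q\|x\|^{\sigma-2q}+C|f|_0\|x-y\|^q\|x\|^{\sigma-q}.$$
Apply this to the pair $x\Pi_n,y\Pi_n$, ordered by norm, and take expectations. Hölder's inequality, Proposition 2.3 and (2.1) give (3.3).

For (3.4), write $w=x\Pi_n$ and $w_\alpha=\delta_\alpha\Pi_n$. Each $w_\alpha$ is supported in a set $B_n(z)$. So if $w$ is not concentrated, then $\|w\wedge w_\alpha\|^q\ge\varepsilon\|w\|^q\|w_\alpha\|^q$ for every $\alpha$. Multiplying by $x(\alpha)^q$ and summing gives
$$\varepsilon\|w\|^{2q}\le\Xi:=\sum_{\alpha,\alpha'}x(\alpha)^qx(\alpha')^q\|w_\alpha\wedge w_{\alpha'}\|^q .$$
By Proposition 2.3 and Minkowski's inequality, $\mathbb E\,\Xi^{\kappa/2q}\le Ce^{-cn}\|x\|^\kappa$. Now apply Hölder's inequality to $\varepsilon^{-1}\mathbb E(\Xi\|w\|^{\sigma-2q})$. $\square$

Let $\operatorname{rad}(x)$ be the largest distance from the origin to a site in the support of $x$. A family $f_{s,\xi}\in\mathcal B_{s,\xi}$ with bounded norms is *local of degree $l$* if, for every finitely supported $x$, the value $f_{s,\xi}(x)$ is holomorphic in $s$ and is a trigonometric polynomial in $\xi$ of degree at most $l+\operatorname{rad}(x)$. The operator $\mathcal P$ raises the degree by at most $r$.

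LEMMA 3.2. *There are $n\in\mathbb N$, a rectangle $\mathcal U=\{|\sigma-\kappa|<\delta,\ |\eta|<\eta_0\}$, finitely supported vectors $w_1,\dots,w_N\in\mathcal C$, and local families $\varphi_1,\dots,\varphi_N$ with the following property. The operators*
$$Jf=\sum_{j=1}^Nf(w_j)\varphi_j,\qquad Q=\tfrac12(\mathcal P^n+\mathcal P^{n+1}),\qquad\Delta=Q(I-J)$$
*satisfy $|\Delta f|_1\le\frac12|f|_1$ on $\mathcal B_{s,\xi}$ for all $s\in\mathcal U$ and $\xi\in\mathbb T^m$.*

PROOF. Let $\varepsilon<1/6$ and $n_1\in\mathbb N$. Let $w_1,\dots,w_N$ be an $\varepsilon$-net, in the metric $\|x-y\|^q$, of the probability vectors on $B_{n_1}(0)$. Put $a_z(x)=|x\mathbf 1_{B_{n_1}(z)}|$ and, for $x\ne0$,
$$\psi_{j,z}(x)=\big(3\varepsilon\|x\|^q-\|x-a_z(x)T_zw_j\|^q\big)_+,\qquad\chi_{j,z}=\frac{\psi_{j,z}}{\max\{\varepsilon\|x\|^q,\ \sum_{j',z'}\psi_{j',z'}\}}.$$
The $\chi_{j,z}(x)$ sum to at most one. They sum to exactly one if $x$ is $(n_1,\varepsilon)$-concentrated.

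If $\chi_{j,z}(x)\ne0$, then $B_{n_1}(z)$ carries more than half of $\|x\|^q$. Any two such sets intersect, so only boundedly many $\chi_{j,z}(x)$ are nonzero. Each $\psi_{j,z}$ is Lipschitz for the metric $\|x-y\|^q$. With (3.2), it follows that
$$\varphi_j(x)=\sum_{z\in\mathbb Z^k}e^{\mathrm i\xi\cdot z}\chi_{j,z}(x)a_z(x)^s$$
is a local family. For $f\in\mathcal B_{s,\xi}$,
$$Jf(x)=\sum_{j,z}\chi_{j,z}(x)f\big(a_z(x)T_zw_j\big).$$

This formula gives $|Jf|_0\le C|f|_0$. It also gives $|f(x)-Jf(x)|\le C\varepsilon|f|_1\|x\|^\sigma$ when $x$ is concentrated. In both bounds $C$ is independent of $\varepsilon$ and $n_1$. Hence (3.4) yields
$$|\mathcal P^{n_1}(I-J)f|_0\le C(\varepsilon+\varepsilon^{-1}e^{-cn_1})|f|_1 .$$
By (3.3), with a constant $C_J$ depending on $\varepsilon$ and $n_1$,
$$|\mathcal P^{n_2+n_1}(I-J)f|_1\le\big(C_Je^{-cn_2}+C\varepsilon+C\varepsilon^{-1}e^{-cn_1}\big)|f|_1 .$$
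Choose $\varepsilon$, then $n_1$, then $n_2$, and finally $\delta$, and let $n=n_1+n_2$. $\square$

LEMMA 3.3. *Let $\sigma=\kappa$. If $\mathcal Pf=f$ for some nonzero $f\in\mathcal B_{s,\xi}$, then $s=\kappa$ and $\xi=0$. The space of such $f$ has dimension at most one.*

PROOF. From $f=\mathcal P^nf$ we get $|f(x)|\le|f|_0F(x)$. So $h=\sup|f(x)|/F(x)$ is finite and positive.

Let $A$ be any proximal matrix. If $|f(v)|<hF(v)$, then Lemma 2.2 applies to $hF(x+y)-|f(x+y)|$ and contradicts the definition of $h$. Hence $|f(v)|=hF(v)>0$. Thus evaluation at $v$ is injective on the fixed points of $\mathcal P$, which proves the last claim.

For every $n$,
$$|f(v)|\le\mathbb E|f(v\Pi_n)|\le h\,\mathbb EF(v\Pi_n)\le hF(v)=|f(v)| .$$
Equality holds throughout. So $f(x)/f(v)\ge0$ for every $x$ in the union $\mathcal R$ of the supports of the laws of $v\Pi_n$, $n\ge0$. By the remark after (2.4), $\mathcal R$ is stable under multiplication by realizable matrices. Taking $x=vA=\theta_Av$ gives $\theta_A^{\mathrm i\eta}=1$. By (A4), $\eta=0$.

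Given $z$, irreducibility provides $x\in\mathcal R$ with $(T_{-z}x)\cdot u>0$. Multiply $x$ by powers of the translate of $A$ by $z$. By (2.5), the resulting vectors, divided by $\theta_A^N$, converge to a positive multiple of $T_zv$. Hence $e^{\mathrm i\xi\cdot z}=f(T_zv)/f(v)\ge0$. Since $z$ is arbitrary, $\xi=0$. $\square$

Call a family *tame* if it is a sum $\sum_{l\ge0}f_l$, where $f_l$ is local of degree at most $C(l+1)$ and $|f_l|_1\le Ce^{-cl}$. Similarly, a scalar function on $\mathcal U\times\mathbb T^m$ is *tame* if it is a sum $\sum_lb_l$, where $b_l$ is holomorphic in $s$, is a trigonometric polynomial of degree at most $C(l+1)$, and satisfies $|b_l|\le Ce^{-cl}$.

Tame functions form a ring, and multiplication by them preserves tame families. Evaluating a tame family at a finitely supported vector gives a tame function. The Fourier coefficients of a tame function decay exponentially, so it is jointly holomorphic in $(s,\xi)$ for $\xi$ in a complex strip.

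PROPOSITION 3.4. *There is a tame function $\mathsf d$ on $\mathcal U\times\mathbb T^m$ with the following properties.*

(a) *For every local family $g$, the family $\mathsf d\sum_{l\ge0}\mathcal P^lg$ coincides for $\sigma<\kappa$ with a tame family.*

(b) *$\mathsf d(s,\xi)\ne0$ if $\sigma\le\kappa$ and $(s,\xi)\ne(\kappa,0)$. If $\mathsf d(\cdot,0)$ vanishes at $\kappa$, then this zero is simple.*

(c) *The zero set of $\mathsf d$ is invariant under $(s,\xi)\mapsto(s,-\xi)$ and under $(s,\xi)\mapsto(\bar s,-\xi)$.*

PROOF. The operator $\Delta$ raises the degree of a local family by a bounded amount and halves its norm. So $(I-\Delta)^{-1}$ maps local families to tame ones. Put
$$\phi_j=(I-\Delta)^{-1}Q\varphi_j,\qquad\mathsf B=\big(\phi_j(w_i)\big)_{i,j\le N},\qquad\mathsf d=\det(I-\mathsf B).$$
For $f\in\mathcal B_{s,\xi}$, write $\mathbf f=(f(w_i))_{i\le N}$.

Factor $I-Q=\Theta(I-\mathcal P)$, where $\Theta$ is a polynomial in $\mathcal P$. For $\sigma<\kappa$, the series $h=\sum_l\mathcal P^lg$ converges by (3.1), and $h=\Theta g+\Delta h+QJh$. Hence
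$$h=f+\sum_jh(w_j)\phi_j,\qquad\text{where }f=(I-\Delta)^{-1}\Theta g .$$
Evaluating at the $w_i$ gives $(I-\mathsf B)\mathbf h=\mathbf f$. Cramer's rule now proves (a).

The same computation shows that $f\mapsto\mathbf f$ maps the fixed points of $Q$ bijectively onto $\ker(I-\mathsf B)$, with inverse $\mathbf b\mapsto\sum_jb_j\phi_j$. Complex conjugation commutes with $Q$, and so does reflection, by (A3). This proves (c).

Let $\sigma=\kappa$. Then $\mathcal P$ is power bounded, so its spectrum lies in the closed unit disc. The only root of $1-\frac12(t^n+t^{n+1})$ in that disc is the simple root $t=1$. Thus $\Theta$ is invertible, and $Q$ and $\mathcal P$ have the same fixed points. By Lemma 3.3, $\mathsf d(s,\xi)\ne0$ unless $(s,\xi)=(\kappa,0)$, and at that point $\ker(I-\mathsf B)$ has dimension at most one.

Finally, let $\sigma<\kappa$ and $\mathbf b\in\mathbb C^N$, and put $f=\sum_{l\ge1}Q^l\sum_jb_j\varphi_j$. Then $f=\sum_j(f(w_j)+b_j)\phi_j$, so $(I-\mathsf B)(\mathbf f+\mathbf b)=\mathbf b$. Thus $I-\mathsf B$ is invertible, and by (3.1) its inverse has norm at most $C/(\kappa-\sigma)$.

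As $\sigma\uparrow\kappa$, the smallest singular value of $I-\mathsf B(\sigma,0)$ is therefore at least $c(\kappa-\sigma)$. The other singular values stay bounded away from zero. Hence $|\mathsf d(\sigma,0)|\ge c(\kappa-\sigma)$, which completes the proof of (b). $\square$

**4. Regeneration.** Let $\gamma=\max\{1/2,1/p\}<1$. Let $(U_n)$ be the branching process without immigration, started from a finite population $x$. The quenched Marcinkiewicz–Zygmund inequality, applied separately to the particles of each type, and (A1) give
$$\mathbb E\|U_1-xM_0\|^\beta\le C(1+\operatorname{rad}(x))^C|x|^{\gamma\beta}.\tag{4.1}$$

LEMMA 4.1. *If $q\le\sigma<\kappa$ and $x$ is supported in a fixed finite set, then $\mathbb E|U_n|^\sigma\le Ce^{-cn}|x|^\sigma$.*

PROOF. For $\sigma\le1$, use Jensen's inequality for $E_\omega$ and (3.1). For $\sigma>1$, Minkowski's inequality reduces the claim to $x=\delta_\alpha$. By induction we may assume it for the exponent $\gamma\sigma$. Write
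$$U_n=\delta_\alpha\Pi_n+\sum_{j<n}(U_{j+1}-U_jM_j)M_{j+1}\cdots M_{n-1}.$$
By (4.1) and the induction hypothesis, $\mathbb E\|U_{j+1}-U_jM_j\|^\sigma\le Ce^{-cj}$. This vector is independent of the matrices that follow it. Apply (2.1), (3.1) and Minkowski's inequality. $\square$

As in [12, 15], let $\widetilde Z_n$ consist of the members of generation $n$ in the families of all the immigrants $X_j$, $-\infty<j<n$. By Lemma 4.1, $\widetilde Z_n$ is a.s. finite. For any fixed initial state, the same lemma gives
$$\mathbb P(Z_n\ne\widetilde Z_n)\le Ce^{-cn},\qquad\sup_n\mathbb E|Z_n|^\sigma<\infty\quad(\sigma<\kappa).$$
So the law of $\widetilde Z_0$ is the unique stationary law of the countable Markov chain (1.1).

From now on the chain starts at $x_*$. The renewal sequence $\mathbb P(Z_n=x_*)$ converges exponentially fast to a positive limit. Kendall's theorem ([13], Theorem 15.1.1) states that the time between renewals then has an exponential moment. Thus $\mathbb P(\nu>n)\le Ce^{-cn}$.

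Put $Z'_n=Z_n\mathbf 1_{\{n<\nu\}}$. Since $\operatorname{rad}(Z_n)\le C(n+1)$, Hölder's inequality gives, for $q\le\sigma<\kappa$,
$$\mathbb E\|Z_n'\|^\sigma\le Ce^{-cn},\qquad\mathbb E\|Y\|^\sigma<\infty.\tag{4.2}$$
We also have the cycle formula
$$\mathbb E\nu\cdot\mathbb Ef(\widetilde Z_0)=\mathbb E\sum_{n<\nu}f(Z_n).\tag{4.3}$$

Define
$$\mathcal E_n=Z'_{n+1}-Z'_nM_n,\qquad Y_n=\sum_{j\le n}Z'_j,\qquad R_n=\|Y_n\|+\|Z'_nM_n\|+\|\mathcal E_n\|.$$
The next estimate extends beyond the exponent $\kappa$, because the branching noise is of lower order than the population.

LEMMA 4.2. *For $\sigma$ in a neighborhood of $\kappa$, $\ \mathbb E(\|\mathcal E_n\|^qR_n^{\sigma-q})\le Ce^{-cn}$.*

PROOF. We have $\mathcal E_n=0$ on $\{\nu\le n\}$. On $\{\nu>n\}$,
$$\mathcal E_n=Z_{n+1}-Z_nM_n-x_*\mathbf 1_{\{\nu=n+1\}}.$$
Condition on $Z_0,\dots,Z_n$. By (4.1), (A1) and Hölder's inequality, the conditional expectation is at most
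$$C(n+1)^C(1+|Y_n|)^{\sigma-(1-\gamma)q}\,\mathbf 1_{\{\nu>n\}}.$$
The exponent is below $\kappa$ when $\sigma$ is close to $\kappa$. Conclude with $Y_n\le Y$, (4.2), the exponential tail of $\nu$, and Hölder's inequality. $\square$

LEMMA 4.3. *For $V=\widetilde Z_0$ or $V=Y$, every kind $i$ and every $\sigma>\kappa$, we have $\mathbb E\max_zV(z,i)^\sigma=\infty$.*

PROOF. We may assume $\sigma\le\beta$. Since $\lambda(\sigma)>0$, (2.2) provides $n$ with $\mu^{ii}_n(\sigma)>2$. Let $N_j=\max_zU_{jn}(z,i)$, and start $U$ from $K\delta_{(0,i)}$. By the quenched law of large numbers and Fatou's lemma, there is $K_0$ such that $\mathbb EN_1^\sigma\ge2K^\sigma$ for all $K\ge K_0$.

Put $f(K)=(K^\sigma-K_0^\sigma)_+$. Then $\mathbb Ef(N_1)\ge2f(K)$ for every $K$. Restarting from a maximizing site gives $\mathbb Ef(N_j)\ge2^jf(K)$. So $\mathbb EN_j^\sigma$ is unbounded when $K=K_0+1$. It is then unbounded for $K=1$ as well, because a process with $K$ ancestors is a sum of $K$ identically distributed processes.

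By (A3), $\widetilde Z_0$ contains a particle of kind $i$ with positive probability. Hence $\mathbb E\max_z\widetilde Z_{jn}(z,i)^\sigma$ is unbounded in $j$, and by stationarity it is infinite. By (4.3), $\mathbb E[\nu\max_zY(z,i)^\sigma]=\infty$ for every $\sigma>\kappa$. Since $\nu$ has all moments, the claim for $Y$ follows. $\square$

**5. The tails: Proof of Theorem 1.2.** Fix a gauge $\Phi$ and let
$$\Psi(x)=\sum_{y\in\mathbb Z^m}e^{\mathrm i\xi\cdot y}\,\Phi(T_{-y}x)^s,\qquad\Gamma(s,\xi)=\mathbb E\Psi(V)\quad(\sigma<\kappa).$$
By (3.2), $\Psi$ is a local family. By (4.2) and (4.3), the series for $\Gamma$ converges absolutely.

LEMMA 5.1. *Fix $\eta_0$ and make $\mathcal U$ narrower if necessary. For $V=\widetilde Z_0$ and for $V=Y$, the function $\mathsf d\,\Gamma$ coincides for $\sigma<\kappa$ with a tame function.*

PROOF. Consider the functional
$$\mathcal L(f)=f(x_*)+\sum_{n\ge0}\mathbb E\big[f(Z'_{n+1})-f(Z'_nM_n)\big].$$
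By Lemma 4.2, its $n$th term is at most $Ce^{-cn}|f|_1$ in modulus. That term involves only vectors of radius at most $C(n+1)$. So $\mathcal L$ maps tame families to tame functions.

Let $V=\widetilde Z_0$ and $h=\sum_l\mathcal P^l\Psi$. Then $\Psi=h-\mathcal Ph$, and (4.3) gives
$$\mathbb E\nu\cdot\Gamma=\sum_n\mathbb E\big[h(Z'_n)-h(Z'_nM_n)\big]=\mathcal L(h).$$
The claim follows from Proposition 3.4(a).

Now let $V=Y$, and put $G_n=I+M_n+M_nM_{n+1}+\cdots$. By (2.1) and (3.1),
$$\mathbb E\|xG_n\|^{\sigma'}\le C\|x\|^{\sigma'},\qquad q\le\sigma'<\kappa.\tag{5.1}$$
Let $D(x,w)=\Psi(x+w)-\Psi(w)$. If $x$ is finitely supported, this is a trigonometric polynomial of degree at most $C+\operatorname{rad}(x)$. Writing $R$ for the sum of the norms of the vectors involved, we have
$$\begin{aligned}|D(x,w)-D(x',w)|&\le C\|x-x'\|^qR^{\sigma-q},\\|D(x,w)-D(x,w')|&\le C\|x\|^q\|w-w'\|^qR^{\sigma-2q}.\end{aligned}\tag{5.2}$$
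The first line holds because $\Psi\in\mathcal B_{s,\xi}$. For the second, fix $y$. The corresponding term is an alternating sum of four values of $\Phi^s$. Pair them in the two possible ways, apply (3.2) with $\vartheta=2q$, and take the geometric mean of the two bounds. Then sum over $y$.

By (5.1) and (5.2), $g(x)=\mathbb ED(x,xM_0G_1)$ is a local family on $\mathcal U$; only moments of order $\sigma-q<\kappa$ are needed. For $\sigma<\kappa$, let $h(x)=\mathbb E\Psi(xG_0)$. Then $g=h-\mathcal Ph$, and so $h=\sum_l\mathcal P^lg$.

Define $V_0=x_*G_0$ and $V_{n+1}=Y_n+Z'_{n+1}G_{n+1}$. Then $V_n=Y_n+Z'_nM_nG_{n+1}$. By (4.2) and (5.1), $\mathbb E\|V_n-Y\|^\sigma\to0$ for $\sigma<\kappa$. The matrix $G_{n+1}$ is independent of $(Y_n,Z'_nM_n,Z'_{n+1})$. So telescoping $\mathbb E\Psi(V_n)$ gives
$$\Gamma=\mathcal L(h)+\sum_{n\ge0}\mathbb E\big[D(Y_n,Z'_{n+1}G_{n+1})-D(Y_n,Z'_nM_nG_{n+1})\big].$$
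By (5.2), (5.1) and Lemma 4.2, the $n$th term of the last series is at most $C\,\mathbb E(\|\mathcal E_n\|^qR_n^{\sigma-q})\le Ce^{-cn}$ in modulus throughout $\mathcal U$. It is holomorphic in $s$ and has degree at most $C(n+1)$ in $\xi$. So the series is tame, and Proposition 3.4(a) completes the proof. $\square$

*The pole.* First take $\Phi(x)=\bar x(0,i)$. Then $\Gamma(s,0)$ is a Dirichlet series in $-s$ with nonnegative coefficients. It converges for $\sigma<\kappa$, and by Lemma 4.3 it diverges for $\sigma>\kappa$. By Landau's theorem it is singular at $\kappa$. Hence $\mathsf d(\kappa,0)=0$.

This zero is simple, so near $(\kappa,0)$ the zeros of $\mathsf d$ form the graph $s=\kappa_\xi$ of an analytic function. By Proposition 3.4(c), $\kappa_\xi$ is real and even for real $\xi$. By part (b), $\kappa_\xi>\kappa$ for small real $\xi\ne0$. Thus
$$\kappa_\xi=\kappa+\tfrac12\xi\cdot\Sigma\xi+O(|\xi|^4)$$
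with $\Sigma$ nonnegative definite. For every gauge, Lemma 5.1 gives, near $(\kappa,0)$,
$$s^{-1}\Gamma(s,\xi)=\frac{a(\xi)}{\kappa_\xi-s}+\text{a holomorphic function of }(s,\xi).\tag{5.3}$$
Here $a$ is analytic and $a(0)\ge0$. For the gauges $\bar x(0,i)$ we have $a(0)>0$, since $\Gamma(\cdot,0)$ is singular at $\kappa$.

We claim that $\Sigma$ is positive definite. Take the gauge $\bar x(0,i)$. For $\sigma<\kappa$, the ratio $\Gamma(\sigma,\xi)/\Gamma(\sigma,0)$ is the characteristic function of a probability law on $\mathbb Z^m$. Suppose that $\xi\cdot\Sigma\xi=0$ for some $\xi\ne0$. Differentiating (5.3) twice shows that the second moment of $\xi\cdot y$ under this law stays bounded as $\sigma\uparrow\kappa$. So, for some fixed small $t>0$, the characteristic function at $t\xi$ stays away from zero. But $\Gamma(\sigma,t\xi)$ remains bounded while $\Gamma(\sigma,0)\to\infty$. This contradiction proves the claim.

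*The Tauberian step.* We use a weighted form of the Wiener–Ikehara argument. For a small $\delta>0$, put
$$f_y(\tau)=e^{\kappa\tau}\,\mathbb P\big(\Phi(T_{-y}V)>e^\tau\big),$$
$$W_y(\tau)=\frac{\mathbf 1_{\{\tau>0\}}}{(2\pi)^m}\int_{|\xi|\le\delta}e^{-\mathrm i\xi\cdot y}a(\xi)\,e^{-(\kappa_\xi-\kappa)\tau}\,d\xi .$$
By Laplace's method, uniformly in $y$ as $\tau\to\infty$,
$$\tau^{m/2}W_y(\tau)=C_\Phi\,e^{-y\cdot\Sigma^{-1}y/(2\tau)}+o(1),\qquad C_\Phi=\frac{a(0)}{\sqrt{(2\pi)^m\det\Sigma}}.\tag{5.4}$$

For $\sigma$ slightly below $\kappa$,
$$\int_{\mathbb R}e^{(s-\kappa)\tau}(f_y-W_y)(\tau)\,d\tau=\frac1{(2\pi)^m}\int_{\mathbb T^m}e^{-\mathrm i\xi\cdot y}\Big(\frac{\Gamma(s,\xi)}s-\frac{a(\xi)\mathbf 1_{\{|\xi|\le\delta\}}}{\kappa_\xi-s}\Big)d\xi .$$
The right side extends holomorphically to a neighborhood of every point of the line $\sigma=\kappa$, with neighborhoods and bounds independent of $y$. This follows from (5.3), Lemma 5.1 and Proposition 3.4(b), since $\eta_0$ is arbitrary.

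Let $\varphi\ge0$ be a Schwartz function whose Fourier transform has compact support. Apply Parseval's identity on the line $\sigma=\kappa-\varepsilon$ and let $\varepsilon\downarrow0$, using monotone convergence for $f_y$ on $\tau>0$. This shows that $(f_y-W_y)*\varphi$ is the Fourier transform of a smooth compactly supported function, whose derivatives are bounded uniformly in $y$. Hence
$$\sup_y|(f_y-W_y)*\varphi(\tau)|\le C(1+|\tau|)^{-m-1}.\tag{5.5}$$

The function $e^{-\kappa\tau}f_y(\tau)$ is nonincreasing. Taking $\varphi$ positive on $[0,1]$, we deduce from (5.4) and (5.5) that $f_y(\tau)\le C(1+|\tau|)^{-m/2}$. By dominated convergence, (5.5) now holds also without the restriction $\varphi\ge0$.

Take any sequences $\tau_j\to\infty$ and $y_j$ along which $e^{-y_j\cdot\Sigma^{-1}y_j/(2\tau_j)}$ has a limit $w$. The functions
$$\tau\mapsto\tau_j^{m/2}f_{y_j}(\tau_j+\tau)$$
are bounded by $C(1+|\tau|)^{m/2}$. By (5.4) and (5.5), they converge to the constant $C_\Phi w$ when tested against any $\varphi$ as above. Such $\varphi$ are dense in the Schwartz space, so the convergence holds in the sense of distributions. After multiplication by $e^{-\kappa\tau}$ the functions are monotone, so they also converge at $\tau=0$.

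This proves the asymptotic formula of Theorem 1.2. We have seen that $C_\Phi>0$ for the coordinates at the origin, and the formula transfers this to all other coordinates. $\square$

**6. The limit laws: Proof of Theorem 1.3.** Restrict all vectors to a finite set $\Lambda\subset\mathbb Z^m\times\{1,\dots,d\}$. By Theorem 1.2, the measures
$$t^\kappa(\log t)^{m/2}\,\mathbb P(\bar Y/t\in\cdot)$$
are bounded and tight on each set $\{|x|>\varepsilon\}$ as $t\to\infty$. Every limit point $\mathsf N$ satisfies $\mathsf N(\Phi>a)=C_\Phi a^{-\kappa}$ for all $a>0$ and all gauges $\Phi$ on $\Lambda$.

The sets $\{\Phi>1\}$ are closed under intersection and generate the Borel sets of $\mathbb R_+^\Lambda\setminus\{0\}$. Hence the measures converge. Their limit $\mathsf N$ is homogeneous of degree $-\kappa$, is unchanged when $\Lambda$ is translated, and has nonzero one-dimensional marginals.

Starting the chain at $x_*$ instead of $\mathbf 0$ adds finitely many families, each a.s. finite. So we may start at $x_*$. Let $(Y^{(j)},\nu^{(j)})$ be the successive i.i.d. cycles, and let $N_n$ be the number of cycles completed by time $n$. Then $N_n=n/\mathbb E\nu+O_{\mathbb P}(\sqrt n)$.

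The length of the cycle in progress at time $n$ is tight. So is its population, which exceeds $K$ with probability at most $\mathbb E(\nu;|Y|>K)$. Hence
$$S_n=\sum_{j\le N_n}\bar Y^{(j)}+O_{\mathbb P}(1).$$
When $\rho$ is finite, (4.3) gives $\mathbb E\bar Y=\rho\,\mathbb E\nu$, and
$$S_n-n\rho=\sum_{j\le N_n}\big(\bar Y^{(j)}-\rho\nu^{(j)}\big)+O_{\mathbb P}(1).$$

We now apply the classical limit theorems for sums of i.i.d. vectors, in their functional form ([9], Chapters 15 and 16). The functional form allows us to replace $N_n$ by $\lfloor n/\mathbb E\nu\rfloor$ in the centered sums.

(a) We have $n\,\mathbb P(\bar Y/a_n\in\cdot)\to\kappa^{m/2}\mathsf N$. The same holds for $\bar Y-\rho\nu$ when $\kappa>1$, because $\nu$ has an exponential tail. The limit law is therefore stable with Lévy measure $\kappa^{m/2}\mathsf N/\mathbb E\nu$.

For $\kappa\ne1$ it is strictly stable. For $\kappa=1$ it has zero drift relative to the coordinatewise truncation $\min(x,1)$. In that case the error caused by the random number of centering terms is
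$$(N_n-n/\mathbb E\nu)\,\mathbb E\min(\bar Y,a_n)=O_{\mathbb P}(\sqrt n\log n)=o_{\mathbb P}(a_n).$$
In every case the limit is determined by $\mathsf N$, so it is translation invariant.

(b) Put $\ell(t)=\int_e^tu^{-1}(\log u)^{-m/2}\,du$, which tends to infinity since $m\le2$. Regular variation and integration by parts give
$$\frac{\mathbb E\big[\bar Y(\alpha)\bar Y(\alpha');|\bar Y|\le t\big]}{\ell(t)}\longrightarrow2\int_{|x|>1}\frac{x(\alpha)x(\alpha')}{|x|^2}\,\mathsf N(dx).$$
The limit is positive for $\alpha=\alpha'$.

Truncate at $t_n=\sqrt n\,\ell(n)^{1/4}$. With probability tending to one, this changes none of the first $n$ cycles. It changes their total mean by $O(n/t_n)=o(a_n)$. Moreover $t_n=o(a_n)$, and $n\ell(t_n)/a_n^2$ has a positive limit. The terms $\rho(\nu^{(j)}-\mathbb E\nu)$ contribute only $O_{\mathbb P}(\sqrt n)$. Lindeberg's theorem gives a Gaussian limit, whose covariance is determined by $\mathsf N$ and is therefore translation invariant.

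(c) By Theorem 1.2, $\bar Y$ has a finite second moment. The central limit theorem applies, with covariance $\operatorname{Cov}(\bar Y-\rho\nu)/\mathbb E\nu$. No coordinate of $\bar Y-\rho\nu$ is constant, because the coordinates of $\bar Y$ have power tails while $\nu$ has an exponential tail. $\square$

**7. The standard model: Proof of Proposition 1.4.** Let $\mathsf P$ be the transition matrix of the step law, so that $M_n=\operatorname{diag}(\zeta_{n,\cdot})\mathsf P$. Condition (A3) is clear, and (A1) holds with any $p=\beta>1$. Since $\lambda$ takes a negative value, the support of $\zeta_{0,0}$ contains points $a<1<b$.

Let $B_K$ be the ball of radius $K$ about the origin in the graph of $\mathsf P^2$. These balls exhaust a subgroup of $\mathbb Z^k$ of index one or two. Let $D_K$ be the diagonal matrix equal to $b$ on $B_K$ and to $a$ elsewhere. Then
$$A_K=(D_K\mathsf P)(b\mathsf P)$$
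is a product of two realizable matrices.

The operator $\widehat A_K=bD_K^{1/2}\mathsf P^2D_K^{1/2}$ on $\ell^2(\mathbb Z^k)$ is self-adjoint and nonnegative, and it differs from $ab\,\mathsf P^2$ by an operator of finite rank. Testing it on indicators of large boxes intersected with the subgroup shows that its norm $\theta_K$ tends to $b^2$.

So, for large $K$, we have $\theta_K>\max\{1,ab\}$, and $\theta_K$ is an isolated eigenvalue. Only the irreducible class containing $B_K$ has norm greater than $ab$. By the Perron–Frobenius theorem, the eigenvalue is simple, with a nonnegative eigenvector that is positive at the origin. Since
$$A_K^N=bD_K^{1/2}\widehat A_K^{\,N-1}D_K^{1/2}\mathsf P^2,$$
the spectral theorem shows that $A_K$ is proximal, with $\theta_{A_K}=\theta_K$ and $u(0)v(0)>0$.

Moreover $\theta_K<b^2$, since equality would produce a nonzero fixed vector of $\mathsf P^2$ in $\ell^2$. The group generated by the numbers $\log\theta_K$ therefore contains arbitrarily small nonzero elements. This proves (A4).

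Finally, fix a large $K$. Then $A_K^N(0,0)>1$ for some $N$, so $\Pi_{2N}(0,0)>1$ with positive probability. Hence $\mathbb E\,\Pi_{2N}(0,0)^\sigma>1$ for large $\sigma$, and supermultiplicativity gives $\lambda(\sigma)>0$. The function $\lambda$ is finite and convex on $(0,\infty)$ and takes both signs. This proves (A2). $\square$
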